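\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{conv}[thm]{Convention}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Invariant pairings of currents on free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kapovich showed that the intersection form of a free group $F$ has no symmetric $Out(F)$-invariant extension to pairs of currents. We determine exactly which linear functionals arise by pairing with the uniform current, or with any other ergodic current of full support, under a continuous invariant bilinear form, and which of them arise from a symmetric one.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

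Let $F$ be a free group of finite rank $k\ge 2$. The \emph{geodesic currents} on $F$ are the locally finite $F$-invariant measures on the space of pairs of distinct ends of $F$. They form a cone $Curr(F)$ on which $Out(F)$ acts, and each nontrivial $g\in F$ gives a current $\eta_g$. On a closed hyperbolic surface, Bonahon's intersection number~\cite{Bo86,Bo88} is a continuous symmetric bilinear pairing of currents, invariant under the mapping class group, and pairing with a Liouville current gives hyperbolic length.

For $F$ there is an intersection form $I:FLen(F)\times Curr(F)\to\mathbb R$ with $I(\ell,\eta_g)=\ell(g)$, where $FLen(F)$ consists of the length functions of free discrete actions on $\mathbb R$-trees~\cite{Ka}. A free basis $A$ determines both a length function $\ell_A$ and a uniform current $n_A$. Kapovich~\cite{Ka} proved that no symmetric $Out(F)$-invariant function $B$ on $Curr(F)\times Curr(F)$ has $B(n_A,\cdot)$ equal to a positive multiple of $I(\ell_A,\cdot)$. His obstruction is that $L=B(n_A,\cdot)$ must satisfy
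\[
L(\phi n_A)=L(\phi^{-1}n_A)\quad\text{for all }\phi\in Out(F), \tag{S}
\]
whereas the generic stretching factor $\lambda_A(\phi)=I(\ell_A,\phi n_A)$ can differ from $\lambda_A(\phi^{-1})$.

That theorem excludes one functional $L$, up to scale. In this paper we decide the question for every $L$. By an \emph{invariant form} we mean a continuous bilinear $Out(F)$-invariant function on $Curr(F)\times Curr(F)$. Suppose that $k\ge3$ and that $L$ is continuous and linear. We prove in Theorem~\ref{main} that \emph{$L=B(n_A,\cdot)$ for some invariant form $B$ if and only if $L$ is invariant under the finite stabilizer of $n_A$ and}
\[
\sup_{g\ne1}\frac{|L(\eta_{\phi^{-1}(g)})|}{\ell_A(g)}=o\big(\lambda_A(\phi)\big)\quad\text{as }\phi\to\infty\text{ in }Out(F). \tag{G}
\]
\emph{The form can be chosen symmetric if and only if {\rm(S)} holds as well.} In rank two the same is true with (G) replaced by the condition that, on primitive elements, $L$ is a multiple of the intersection number with $n_A$ on the one-holed torus. The theorem holds with any ergodic current of full support in place of $n_A$.

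Although (G) rules out length functions, it leaves many invariant forms. For $k\ge3$ we find all the functions $\theta\mapsto B(n_A,\theta n_A)$ that occur (Theorem~\ref{orbit}). We also show that the currents annihilated by all invariant forms are precisely those in the closed convex cone spanned by the primitive elements, and that a single symmetric nonnegative form annihilates no others (Theorem~\ref{radical}). Finally, Theorem~\ref{nogo} extends Kapovich's theorem, with no continuity or linearity assumed, from the pair $(\ell_A,n_A)$ to every $\ell\in FLen(F)$ and every nonzero current (of full support, if $k=2$).

The forms are built as Poincar\'e series over $Out(F)$. Their convergence rests on Theorem~\ref{sum}, which provides a cylinder set $C$ and a constant $K$ such that
\[
\sum_{\phi\in Out(F)}\lambda_A(\phi)\,(\phi^{-1}\mu)(C)\le K\, I(\ell_A,\mu)\quad\text{for every current }\mu .
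\]
The necessity of (G) comes from a surgery argument showing that long subwords of primitive elements look statistically like positive combinations of whole primitive elements.

The closest earlier results known to us are the following. Kapovich and Lustig extended $I$ to the closure of Outer space~\cite{KL2}. In \cite{KL1} they used Dehn twists to rule out continuous equivariant maps between projectivized currents and the boundary of Outer space, and to show that for $k\ge 3$ the closure of the primitive classes, introduced by Martin~\cite{Ma}, is the unique minimal set of projectivized currents. Sections~\ref{sect:twist} and~\ref{sect:length} use their idea of iterating a twist. They also proved that generic and extremal stretching factors are comparable~\cite{KL3}; this amounts to a bound on a single term of the sum above. Sasaki~\cite{Sa} constructed an invariant pairing of subset currents, which extends the reduced rank of intersections of subgroups and is therefore zero on cyclic subgroups. Brandenbursky and Marcinkowski~\cite{BM} for $k=2$, and Fournier-Facio and Wade~\cite{FW} for all $k$, constructed $Aut(F)$-invariant homogeneous quasimorphisms. These yield invariant linear functionals on currents, and hence invariant forms by taking products. However, such functionals change sign when lines are reversed, so they vanish at $n_A$ and at all other flip-invariant currents.

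\section{Basic definitions}

\begin{conv}
We fix a free basis $A$ of $F$ and let $X$ be its Cayley tree. A \emph{letter} is an element of $A^{\pm1}$, and a \emph{word} is a nonempty freely reduced word. We write $|v|$ for the length of a word and $\|g\|=\ell_A(g)$ for cyclically reduced length. Points of $\partial^2F=\{(\zeta,\xi)\in\partial F\times\partial F:\zeta\ne\xi\}$ are viewed as oriented lines in $X$. Automorphisms are denoted by $\Phi,\Psi,\Theta$ and their outer classes by $\phi,\psi,\theta$. Limits over a countable set, such as $Out(F)$, are taken along complements of finite subsets.
\end{conv}

As in \cite{Ka}, currents are not required to be flip-invariant; see Remark~\ref{flip} for the other convention. We recall some facts from \cite{Ka}. For an oriented segment $\gamma$ of $X$, the set $Cyl(\gamma)$ of lines running through $\gamma$ in the positive direction is compact and open. If $\gamma$ has label $v$, put $\langle v,\mu\rangle=\mu(Cyl(\gamma))$. These coordinates identify $Curr(F)$ with the closed cone, in a countable product of real lines, defined by
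\begin{equation}\label{kolm}
0\le\langle v,\mu\rangle=\sum_x\langle vx,\mu\rangle=\sum_x\langle xv,\mu\rangle ,
\end{equation}
where $x$ runs over the letters for which the product is reduced. Put
\[
\|\mu\|=I(\ell_A,\mu)=\sum_{|v|=n}\langle v,\mu\rangle\qquad(\text{any }n\ge1).
\]
The set $\Delta=\{\mu:\|\mu\|=1\}$ is compact and convex. The number $\langle v,\eta_g\rangle$ counts occurrences of $v$ in the cyclic word of $g$, and the multiples of the currents $\eta_g$ are dense. The action of $Out(F)$ is given by $(\phi\mu)(S)=\mu(\Phi^{-1}S)$. It is continuous and linear, and $\phi\eta_g=\eta_{\Phi(g)}$. The uniform current has $\langle v,n_A\rangle=\frac1{2k}(2k-1)^{1-|v|}$, and $\lambda_A(\phi)=\|\phi n_A\|$.

\begin{defn}[Ergodic currents]
A nonzero current is \emph{ergodic} if every $F$-invariant Borel subset of $\partial^2F$ is null or conull. Equivalently, the shift-invariant measure defined by \eqref{kolm} is ergodic.
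\end{defn}

Two ergodic currents are either proportional or mutually singular. The current $n_A$ is ergodic, because it comes from an irreducible Markov chain. Its stabilizer consists of the classes of the automorphisms that permute the letters, since only these have $\lambda_A(\phi)=1$ \cite{KKS}.

\begin{defn}[Functionals and forms]
A \emph{functional} is a continuous, additive and $\mathbb R_{\ge0}$-homogeneous map $L:Curr(F)\to\mathbb R$. Functionals form a Banach space with norm $\|L\|=\max_\Delta|L|$. A functional is \emph{local} if it has the form $\sum_{|y|=r}c_y\langle y,\cdot\rangle$ for some $r$.

An \emph{invariant form} is a continuous map $B:Curr(F)\times Curr(F)\to\mathbb R$ that is a functional in each variable and satisfies $B(\phi\mu,\phi\nu)=B(\mu,\nu)$ for all $\phi\in Out(F)$.
\end{defn}

On a compact convex subset of a locally convex space, every continuous affine function is a uniform limit of restrictions of continuous affine functions on the whole space \cite[Section~4]{Ph}. Applied to $\Delta$, and combined with \eqref{kolm}, this shows that local functionals are dense among all functionals.

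\begin{conv}[Rank two]
If $k=2$, we identify $F$ with the fundamental group of a one-holed torus. By Nielsen's theorem all outer automorphisms are induced by homeomorphisms, so Bonahon's intersection number \cite{Bo86} is a symmetric invariant form $i$. It satisfies $i(\eta_x,\eta_y)=1$ for every basis $\{x,y\}$.
\end{conv}

\begin{defn}[Size of an automorphism]
For $\phi\in Out(F)$ put
\[
\Lambda(\phi)=\max_{\mu\in\Delta}\|\phi\mu\|=\sup_{g\ne1}\frac{\|\phi(g)\|}{\|g\|},\qquad
|\phi|=\min_{\Phi\in\phi}\sum_{a\in A}|\Phi(a)| .
\]
Thus $\Lambda\ge1$ and $\Lambda(\phi\psi)\le\Lambda(\phi)\Lambda(\psi)$. A functional $L$ is \emph{slow} if
\[
\|L\circ\phi^{-1}\|=o(\Lambda(\phi))\quad\text{as }\phi\to\infty .
\]
\end{defn}

The next lemma is a standard comparison (cf.~\cite{FM}).

\begin{lem}\label{size}
Let $Z=A\cup\{ab:a,b\in A,\ a\ne b\}$. Then
\[
|\phi|/k\le\max_{z\in Z}\|\phi(z)\|\le2\Lambda(\phi)\le2|\phi| .
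\]
In particular, $\Lambda(\phi)\to\infty$ as $\phi\to\infty$. If $k=2$, then $\Lambda(\phi^{-1})/\Lambda(\phi)$ is bounded.
\end{lem}

\begin{proof}
Only the first inequality needs an argument. Let $N$ be the maximum. For $a\in A$, the vertices moved at most $N$ by $\Phi(a)$ span a subtree $Y_a$ containing the axis of $\Phi(a)$. If the axes of $\Phi(a)$ and $\Phi(b)$ are at distance $\delta>0$, then $\|\phi(ab)\|=\|\phi(a)\|+\|\phi(b)\|+2\delta$. The vertex of the first axis nearest to the second is then moved $\|\phi(b)\|+2\delta\le N$ by $\Phi(b)$. So the subtrees $Y_a$ meet pairwise, and therefore have a common vertex $x$. This gives $|\phi|\le\sum_a|x^{-1}\Phi(a)x|\le kN$.

In rank two, a cyclically reduced primitive word never contains a letter together with its inverse \cite{CMZ}. Hence $\max_Z\|\phi(z)\|$ is comparable to the largest absolute value of an entry of the matrix of $\phi$ in $GL_2(\mathbb Z)$. That number is unchanged by inversion.
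\end{proof}

\section{Dehn twists and primitive elements}\label{sect:twist}

\begin{notation}
Let $P\subseteq Curr(F)$ be the closed convex cone spanned by the currents $\eta_p$ with $p$ primitive. For distinct $a,b\in A$, let $D_{b,a}$ be the automorphism that sends $b$ to $ba$ and fixes the other elements of $A$.
\end{notation}

The following is a quantitative form of the twist dynamics of \cite{KL1}.

\begin{lem}\label{twist}
Let $D=D_{b,a}$. There are nonnegative functionals $\alpha,\beta$ such that for every current $\nu$, as $n\to+\infty$,
\[
\tfrac1nD^n\nu\to\alpha(\nu)\eta_a+\beta(\nu)\eta_{a^{-1}},\qquad
\tfrac1nD^{-n}\nu\to\alpha(\nu)\eta_{a^{-1}}+\beta(\nu)\eta_a .
\]
Their sum $\tau_{b,a}=\alpha+\beta$ satisfies $\tau_{b,a}(\eta_{b^{\pm1}})=1$. Moreover, $\tau_{b,a}(\nu)\ge\langle by,\nu\rangle+\langle y^{-1}b^{-1},\nu\rangle$ for each letter $y\notin\{a,a^{-1},b^{-1}\}$.
\end{lem}

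\begin{proof}
Write a cyclic word $g$ that is not a power of $a$ as $x_1a^{j_1}\cdots x_ta^{j_t}$, where the $x_q$ are letters other than $a^{\pm1}$ and $j_q\in\mathbb Z$. With indices taken modulo $t$, put $\epsilon_q=\mathbf 1_{x_q=b}-\mathbf 1_{x_{q+1}=b^{-1}}$. Then $D^n$ replaces $j_q$ by $j_q+n\epsilon_q$. The result is cyclically reduced, because $x_{q+1}=x_q^{-1}$ forces $\epsilon_q=0$ and $j_q\ne0$.

Let $\alpha(g)$ and $\beta(g)$ count the $q$ with $\epsilon_q=1$ and with $\epsilon_q=-1$ respectively, and let both be zero on powers of $a$. For every word $v$ and every $n\ge1$,
\[
\big|\langle v,D^n\eta_g\rangle-n\langle v,\alpha(g)\eta_a+\beta(g)\eta_{a^{-1}}\rangle\big|\le|v|\,\|g\| .
\]
Indeed, a word that is not a power of $a$ occurs at most $t$ times, while for $v=a^{\pm r}$ the $q$-th block contributes an error of at most $|j_q|+r-1$. Taking $v=a^{\pm1}$, we see that the functionals $\frac1n\langle a^{\pm1},D^n\,\cdot\rangle$ converge in norm to extensions of $\alpha$ and $\beta$. The inequality then holds for all currents by density. The case of $D^{-n}$ is the same, and the assertions about $\tau_{b,a}$ follow from the definition of $\epsilon_q$.
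\end{proof}

\begin{prop}\label{vanish}
Let $B$ be an invariant form.
\begin{enumerate}
\item If $k\ge3$, then $B$ vanishes on $P\times Curr(F)$ and on $Curr(F)\times P$.
\item If $k=2$, then the same holds for $B-c\,i$ for some $c\in\mathbb R$. Also, $i(\eta_a,\cdot)=\tau_{b,a}$ for $A=\{a,b\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $D=D_{b,a}$. Dividing $B(D^n\eta_b,\nu)=B(\eta_b,D^{-n}\nu)$ by $n$ and passing to the limit gives
\begin{equation}\label{eq:twist}
B(\eta_a,\nu)=\alpha(\nu)B(\eta_b,\eta_{a^{-1}})+\beta(\nu)B(\eta_b,\eta_a)=c\,\tau_{b,a}(\nu).
\end{equation}
Here $c$ is the common value of $B(\eta_x,\eta_y)$ over all pairs of distinct elements $x,y$ of a free basis. If $k\ge3$, take a third element $a'\in A$ and put $\nu=\eta_{a'}$. The left side is $c$ and the right side is $0$, so $B(\eta_a,\cdot)=0$. If $k=2$, then \eqref{eq:twist} for the form $i$ gives $i(\eta_a,\cdot)=\tau_{b,a}$, so $(B-c\,i)(\eta_a,\cdot)=0$.

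Invariance, linearity and continuity extend these conclusions from $\eta_a$ to $P$. The transpose of $B$ is an invariant form with the same constant $c$, so they also hold in the other variable.
\end{proof}

\section{Fragments of automorphisms}\label{sect:frag}

Our goal in this section is to turn vanishing on primitive elements into a growth estimate.

\begin{defn}[Fragments]
An automorphism $\Phi$ is \emph{tight} if the $2k$ words $\Phi(x)$, $x\in A^{\pm1}$, do not all begin with the same letter. A \emph{fragment} is a subword of some $\Phi(x)$, where $\Phi$ is tight and $x$ is a letter.
\end{defn}

\begin{lem}\label{pieces}
For $\phi\in Out(F)$ and $g\ne1$, the cyclic word $\phi(g)$ is a concatenation of at most $\|g\|$ fragments. If $v$ is not a fragment, then $\langle v,\phi\mu\rangle\le|v|\,\|\mu\|$ for all $\phi$ and $\mu$.
\end{lem}

\begin{proof}
A representative $\Phi$ realizing $|\phi|$ is tight, since otherwise conjugation by the common first letter would shorten it. Let $x_1\cdots x_n$ be the cyclic word of $g$. Cyclic reduction of $\Phi(x_1)\cdots\Phi(x_n)$ leaves a possibly empty subword of each factor. An occurrence of a non-fragment $v$ must cross one of the at most $n$ junctions. This proves the inequality for $\mu=\eta_g$, and density proves it in general.
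\end{proof}

\begin{defn}[Admissible graphs]
Let $G$ be a finite connected graph whose oriented edges are labelled by letters, inverse edges having inverse labels. We call $G$ \emph{admissible} if the labelling map to the rose on $A$ is a homotopy equivalence and every vertex has two outgoing edges with different labels. A path in $G$ is \emph{legal} if its label is reduced, and a circuit is \emph{legal} if its label is cyclically reduced.

A word is \emph{complete} if it contains every word of length two.
\end{defn}

Part (2) below is a form of Whitehead's cut vertex lemma; see \cite{Mi} for such blocking words and \cite{HW} for the approach through folds.

\begin{lem}\label{fold}
\begin{enumerate}
\item If $v$ is a fragment and $k\le V\le|v|$, then $v$ labels a path in an admissible graph with exactly $V$ unoriented edges.
\item A complete word is not a fragment.
\end{enumerate}
\end{lem}

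\begin{proof}
(1) For a suitable tight $\Phi$, the word $v$ can be read in the wedge of $k$ circles labelled $\Phi(a)$, $a\in A$. This graph is admissible and has at least $|v|$ edges. An admissible graph with more than $k$ edges does not immerse in the rose, so it admits a Stallings fold \cite{St}. The fold is surjective on fundamental groups, and it is injective on them because the labelling map factors through it. Thus the folded graph is admissible and has one edge fewer, and $v$ can still be read in it. Repeat until $V$ edges remain.

(2) A complete word is longer than $k$. So it suffices to find, in any admissible graph with $k+1$ edges, a word of length two that cannot be read. Such a graph has two vertices, and one fold turns it into the rose. The two folded edges have a common origin $p$ and a common label $x$, and each letter other than $x^{\pm1}$ labels exactly one oriented edge. At the other vertex $q$ the label $x$ is not outgoing, so some $y\ne x^{\pm1}$ is. Edges labelled $x^{-1}$ end at $p$, while the only edge labelled $y$ starts at $q$. Hence $x^{-1}y$ cannot be read.
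\end{proof}

\begin{notation}
For a local functional $L=\sum_{|y|=r}c_y\langle y,\cdot\rangle$ and a word $v$, let $L[v]$ be the sum of $c_y$ over all occurrences in $v$ of subwords $y$ of length $r$. By \eqref{kolm}, for every $n\ge r$,
\begin{equation}\label{average}
L=\frac1{n-r+1}\sum_{|v|=n}L[v]\,\langle v,\cdot\rangle .
\end{equation}
\end{notation}

The cutting and regluing of circuits in the next proof is modelled on the reduction to candidate loops in \cite{FM}. The additional point is to control the number of cuts.

\begin{prop}\label{surgery}
Let $L$ be a local functional with $L\le0$ on $P$. Then there is a constant $K$ such that $L[v]\le K\sqrt{|v|}$ for every fragment $v$.
\end{prop}

\begin{proof}
All implied constants depend only on $L$ and $k$. Let $G$ be an admissible graph with $V$ edges. For a legal circuit $\gamma$ with label $g$, put $L(\gamma)=L(\eta_g)$. We have $L(\gamma)=L[g]+O(1)$, and $L[vv']=L[v]+L[v']+O(1)$ for reduced products. In particular, suppose that $\gamma=\gamma_1\cdots\gamma_j$, where all the $\gamma_q$ begin with the same oriented edge. Then each $\gamma_q$ is a legal circuit and
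\[
L(\gamma)=L(\gamma_1)+\dots+L(\gamma_j)+O(j).
\]
We call this operation \emph{splitting}.

Call a legal circuit \emph{good} if it crosses some unoriented edge of $G$ at most once. We claim that $L\le0$ on good circuits. If an edge is crossed exactly once, then it is nonseparating, and a maximal tree avoiding it shows that the circuit is primitive. If an edge is missed, then the circuit represents an element $g$ of a proper free factor, as $G$ has no vertices of degree one. For a basis element $t$ of a complementary factor, $tg^n$ is primitive and $\frac1n\eta_{tg^n}\to\eta_g$. So $\eta_g\in P$, which proves the claim.

The vertices of degree at least three divide $G$ into at most $3k-3$ \emph{arcs}, and every legal circuit is a concatenation of oriented arcs.

\smallskip\noindent\emph{Step 1. If a legal circuit $\gamma$ crosses each oriented edge at most once, then $L(\gamma)\le O(1)$.}

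We may assume that $\gamma$ is not good. Then $\gamma$ and $\gamma^{-1}$ both cross every oriented arc exactly once, so $L(\gamma^{-1})=L(\gamma)+O(1)$. It therefore suffices to bound $\overline L(\gamma)$, where $\overline L(\delta)=L(\delta)+L(\delta^{-1})$.

Write $\gamma$ cyclically as $e\sigma e^{-1}\sigma'$, choosing the oriented edge $e$ so that $\sigma$ is as short as possible. The path $\sigma$ is nonempty; let $d$ be one of its edges. By minimality $d^{-1}$ lies in $\sigma'$. The circuit $\gamma'=e\sigma^{-1}e^{-1}\sigma'$ is legal, and $\overline L(\gamma')=\overline L(\gamma)+O(1)$. It crosses $d^{-1}$ twice and does not cross $d$. Splitting at $d^{-1}$ gives two good circuits, whose inverses are good too. Hence $\overline L(\gamma')\le O(1)$.

\smallskip\noindent\emph{Step 2. If, for some edge $e$, a legal circuit $\gamma$ crosses each of $e$ and $e^{-1}$ at most once, then $L(\gamma)\le O(1)$.}

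We may assume that $\gamma$ crosses both, and that it crosses some oriented edge $d$ more than once. Divide $\gamma$ into factors beginning at the crossings of $d$. At most two factors contain $e^{\pm1}$. Keep these, and merge consecutive remaining factors. This splits $\gamma$ into at most four circuits. All are good, except possibly one that contains both $e$ and $e^{-1}$, and this one crosses $d$ only once. It thus crosses fewer oriented arcs repeatedly than $\gamma$ does. After at most $6k$ repetitions, either only good circuits remain or Step~1 applies.

\smallskip\noindent\emph{Step 3. Every legal circuit satisfies $L(\gamma)\le O(|\gamma|/V)$.}

Some unoriented edge $e$ is crossed $n\le|\gamma|/V$ times. If $n=0$, then $\gamma$ is good. Otherwise split $\gamma$ at all crossings of $e$, and then split the resulting circuits at all crossings of $e^{-1}$. The total error is $O(n)$, and we obtain at most $n$ circuits, each covered by Step~2.

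\smallskip\noindent\emph{Step 4. The label $v$ of a legal path satisfies $L[v]\le O(|v|/V+V)$.}

Let $d$ be the first edge of the path. The part preceding the last crossing of $d$ is empty or a legal circuit, and the part following that crossing avoids $d$. Repeating this on the latter part, we divide the path into at most $2V$ legal circuits and at most $2V$ single edges. Now apply Step~3.

\smallskip
For a fragment with $|v|\ge k^2$, use Lemma~\ref{fold} with $V=\lceil\sqrt{|v|}\,\rceil$ and then Step~4. The finitely many shorter fragments are absorbed into $K$.
\end{proof}

\begin{cor}\label{approx}
\begin{enumerate}
\item If $\mu\notin P$, then $\langle v,\mu\rangle>0$ for some non-fragment $v$.
\item A functional $L$ that vanishes on $P$ is a norm limit of linear combinations of the functionals $\langle v,\cdot\rangle$ with $v$ a non-fragment. It satisfies $\|L\circ\phi\|=o(\Lambda(\phi))$.
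\end{enumerate}
\end{cor}

\begin{proof}
(1) The Hahn--Banach theorem gives a local $L$ with $L\le0$ on $P$ and $L(\mu)>0$. If only fragments had positive weight in $\mu$, then \eqref{average} and Proposition~\ref{surgery} would give $L(\mu)\le K\sqrt n\,\|\mu\|/(n-r+1)$ for all $n\ge r$, which is impossible.

(2) Let $\varepsilon>0$, and choose a local $L_1$, involving words of length $r$, with $\|L-L_1\|\le\varepsilon$. Proposition~\ref{surgery} applies to both functionals $\pm L_1-\varepsilon\sum_{|y|=r}\langle y,\cdot\rangle$. So, for $n$ large, $|L_1[v]|\le2\varepsilon(n-r+1)$ for all fragments $v$ of length $n$. Let $L_2$ be obtained by deleting the fragments from the expression \eqref{average} for $L_1$. Then $\|L-L_2\|\le3\varepsilon$.

By Lemma~\ref{pieces} the norms $\|L_2\circ\phi\|$ are bounded. Since $\|L\circ\phi\|\le3\varepsilon\Lambda(\phi)+\|L_2\circ\phi\|$ and $\Lambda(\phi)\to\infty$, the last assertion follows.
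\end{proof}

\begin{cor}\label{decay}
If $k\ge3$ and $B$ is an invariant form, then
\[
\max_{\mu,\nu\in\Delta}|B(\phi\mu,\nu)|=o(\Lambda(\phi)).
\]
\end{cor}

\begin{proof}
The form $B$ is uniformly continuous on $\Delta\times\Delta$. So, given $\varepsilon>0$, there are $\nu_1,\dots,\nu_t\in\Delta$ such that each $B(\cdot,\nu)$, $\nu\in\Delta$, is within $\varepsilon$ of some $L_j=B(\cdot,\nu_j)$. The maximum is then at most $\varepsilon\Lambda(\phi)+\max_j\|L_j\circ\phi\|$. Each $L_j$ vanishes on $P$ by Proposition~\ref{vanish}, and Corollary~\ref{approx} finishes the proof.
\end{proof}

\section{Summation over $Out(F)$}\label{sect:sum}

\begin{conv}\label{conv:u}
For an oriented edge $d$ of $X$, let $H(d)\subseteq\partial F$ be the set of ends lying in front of $d$. Distinct edges give distinct sets. A line $(\zeta,\xi)$ belongs to $Cyl(d)$ exactly when $\zeta\notin H(d)$ and $\xi\in H(d)$. For two positively oriented edges of one line, $d$ precedes $d'$ exactly when $H(d)\supsetneq H(d')$.

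Fix a cyclically reduced complete word $u$ that contains $z^{4k}$ for every $z$ in the set $Z$ of Lemma~\ref{size}. For $j\in\mathbb Z$, let $e_j$ be the edge of the oriented axis of $u$ that starts at the vertex $u^j$. Put
\[
H_j=H(e_j),\qquad s=3|u|+3,\qquad C=(\partial F\setminus H_0)\times H_s .
\]
Thus $C$ is the cylinder of the segment that begins with $e_0$ and ends with $e_s$. For $\Phi\in Aut(F)$ define a set of oriented edges by
\[
E_j(\Phi)=\{d:\ \Phi H_j\supsetneq H(d)\supsetneq\Phi H_{j+1}\}.
\]
\end{conv}

Three properties follow from this definition. First, every line of $\Phi C$ runs through all the edges of $E_0(\Phi),\dots,E_{s-1}(\Phi)$, meeting these sets in that order. Second, the axis of $\Phi(u)$ runs through all the sets $E_j(\Phi)=\Phi(u)^jE_0(\Phi)$, $j\in\mathbb Z$, in order. Third, replacing $\Phi$ by $x\mapsto g\Phi(x)g^{-1}$ translates $\Phi C$ and every $E_j(\Phi)$ by $g$.

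\begin{lem}\label{long}
Each $E_j(\Phi)$ is finite and has at least $|\phi|$ elements.
\end{lem}

\begin{proof}
It suffices to treat $j=0$. Choose a vertex $x_0$ with $\sum_a d_X(x_0,\Phi(a)x_0)=|\phi|$, and put $\widetilde\Phi(g)=\Phi(g)x_0$. We use bounded backtracking in the following form \cite{GJLL} (see also \cite[Section~3]{KL2}): if a vertex $q$ lies on $[p,p']$, then $\widetilde\Phi(q)$ is within distance $|\phi|$ of $[\widetilde\Phi(p),\widetilde\Phi(p')]$.

By Lemma~\ref{size} some $z\in Z$ has $\|\phi(z)\|\ge|\phi|/k$. Let $[p,q]$ be a positively oriented subsegment of $[1,u]$ labelled $z^{4k}$. A conjugate of $\Phi(z)^{4k}$ takes $\widetilde\Phi(p)$ to $\widetilde\Phi(q)$, so $[\widetilde\Phi(p),\widetilde\Phi(q)]$ has length at least $4|\phi|$. Let $d$ be an edge of this oriented segment that is not among its first $|\phi|$ or last $|\phi|$ edges.

If $\xi\in H_1$, then the ray $[p,\xi)$ passes through $q$. Bounded backtracking puts the images of all vertices of this ray beyond $q$ in front of $d$, so $\Phi\xi\in H(d)$. If $\xi\notin H_0$, then $[q,\xi)$ passes through $p$, and in the same way $\Phi\xi\notin H(d)$. Thus $\Phi H_0\supseteq H(d)\supseteq\Phi H_1$ for at least $2|\phi|$ edges $d$. Equality occurs for at most two of them, and $2|\phi|-2\ge|\phi|$.

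Finally, $E_0(\Phi)$ is finite because on the axis of $\Phi(u)$ it lies between the nonempty sets $E_{-1}(\Phi)$ and $E_1(\Phi)$.
\end{proof}

\begin{lem}\label{proper}
The set $S$ of those $\Theta\in Aut(F)$ for which
\[
C\cap\Theta C\ne\varnothing,\qquad H_1\supsetneq\Theta H_2,\qquad\Theta H_1\supsetneq H_2
\]
is finite.
\end{lem}

\begin{proof}
For any automorphism $\Theta$, let $J(\Theta)$ be the smallest segment containing $E_0(\Theta)\cup E_1(\Theta)\cup E_2(\Theta)$. It lies on the axis of $\Theta(u)$. Its length is at most $3\|\theta(u)\|$, because $\Theta(u)^3$ carries its first edge into $E_3(\Theta)$. By Lemma~\ref{pieces}, its label can be divided into fragments by at most $3|u|$ cuts. Therefore this label does not contain $u^{3|u|+1}=u^{s-2}$: one copy of $u$ would be uncut, contrary to Lemma~\ref{fold}(2).

Now let $\Theta\in S$ and take a line in $C\cap\Theta C$. It contains $e_0,\dots,e_s$ and $J(\Theta)$. The edges of $E_0(\Theta)$ precede $e_2$, since $\Theta H_1\supsetneq H_2$. The edges of $E_2(\Theta)$ follow $e_1$, since $H_1\supsetneq\Theta H_2$. By Lemma~\ref{long}, the segment $J(\Theta)$ thus starts before $e_2$ and ends at least $|\theta|$ edges after $e_1$. If $|\theta|\ge s|u|$, it would contain the segment from $e_2$ to $e_s$, and hence $u^{s-2}$. So $|\theta|<s|u|$, which leaves finitely many outer classes.

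We have also shown that $J(\Theta)$ meets $[u,u^2]$. As $\Theta$ ranges over one outer class, the segments $J(\Theta)$ are the translates of a fixed finite segment by the elements of $F$. Only finitely many of these translates meet $[u,u^2]$.
\end{proof}

\begin{thm}\label{sum}
For every $\mu\in Curr(F)$,
\[
\sum_{\phi\in Out(F)}\Lambda(\phi)\,(\phi^{-1}\mu)(C)\le|S|\,\|\mu\| .
\]
\end{thm}

\begin{proof}
Fix an oriented edge $d$. If $d\in E_1(\Phi)$, then $\Phi C\subseteq Cyl(d)$. Suppose also that $d\in E_1(\Psi)$ and that $\Phi C$ meets $\Psi C$. Then $\Phi H_1\supsetneq H(d)\supsetneq\Psi H_2$ and $\Psi H_1\supsetneq H(d)\supsetneq\Phi H_2$, so $\Phi^{-1}\Psi\in S$. Hence a line belongs to $\Phi C$ for at most $|S|$ automorphisms $\Phi$ with $d\in E_1(\Phi)$, and
\[
\sum_{\Phi:\ d\in E_1(\Phi)}\mu(\Phi C)\le|S|\,\mu(Cyl(d)).
\]
Add these inequalities over the $2k$ edges $d$ that start at the vertex $1$. The right side becomes $|S|\,\|\mu\|$. Each oriented edge of $X$ is carried to such a $d$ by exactly one element of $F$. So an outer class $\phi$ contributes exactly $|E_1(\Phi)|\,(\phi^{-1}\mu)(C)$ to the left side, where $\Phi$ is any representative. By Lemmas~\ref{long} and~\ref{size}, $|E_1(\Phi)|\ge|\phi|\ge\Lambda(\phi)$.
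\end{proof}

\begin{rem}\label{generic}
Taking $\mu=\phi n_A$ and keeping one term gives
\[
n_A(C)\Lambda(\phi)/|S|\le\lambda_A(\phi)\le\Lambda(\phi),
\]
which recovers the comparison of $\lambda_A$ and $\Lambda$ from \cite{KL3}. In particular, condition (G) of the introduction says exactly that $L$ is slow.
\end{rem}

\section{Poincar\'e series and dual functionals}

\begin{defn}
A functional $h$ is \emph{summable} if for some $K$ and all currents $\mu$,
\[
\sum_{\phi\in Out(F)}\Lambda(\phi)|h(\phi^{-1}\mu)|\le K\|\mu\| .
\]
A function $f:Out(F)\to\mathbb R$ is \emph{small} if $f(\phi^{-1}\psi)=o(\Lambda(\phi)\Lambda(\psi))$ as $(\phi,\psi)\to\infty$ in $Out(F)\times Out(F)$.
\end{defn}

By Theorem~\ref{sum}, the functional $\mu\mapsto\mu(C')$ is summable for every closed-open subset $C'$ of $C$.

\begin{lem}\label{series}
Let $h$ be summable, $L$ slow and $f$ small. Then
\begin{align*}
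B_{h,L}(\mu,\nu)&=\sum_\phi h(\phi^{-1}\mu)\,L(\phi^{-1}\nu),\\
Q_{h,f}(\mu,\nu)&=\sum_{\phi,\psi}h(\phi^{-1}\mu)\,h(\psi^{-1}\nu)\,f(\phi^{-1}\psi)
\end{align*}
are invariant forms. If $f(\theta)=f(\theta^{-1})$ for all $\theta$, then $Q_{h,f}$ is symmetric.
\end{lem}

\begin{proof}
Let $\varepsilon>0$. Outside a finite set of indices, which does not depend on $\mu$ and $\nu$, the absolute values of the terms add up to at most $\varepsilon K\|\mu\|\,\|\nu\|$ in the first series and $\varepsilon K^2\|\mu\|\,\|\nu\|$ in the second. So both series converge absolutely and locally uniformly, and their sums are continuous and bilinear. Invariance and symmetry follow by reindexing.
\end{proof}

To prescribe the values of these forms we need a summable functional that singles out one point of an orbit.

\begin{prop}\label{dual}
Let $\mu_0$ be an ergodic current with $\mu_0(C)>0$. Then its stabilizer $W\le Out(F)$ is finite, and there is a summable functional $\kappa$ with
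\[
\kappa(\phi\mu_0)=\begin{cases}1/|W|&\text{if }\phi\in W,\\0&\text{otherwise.}\end{cases}
\]
\end{prop}

\begin{proof}
The function $\mu\mapsto\sum_\phi(\phi^{-1}\mu)(C)$ is invariant and homogeneous, and at $\mu_0$ it is positive and finite. Hence $W$ is finite, and $\phi\mu_0$ is proportional to $\mu_0$ only when $\phi\in W$. By ergodicity all other translates of $\mu_0$ are singular with respect to $\mu_0$. The same is then true of the measure
\[
M=\sum_{\phi\notin W}\Lambda(\phi)\,(\phi^{-1}\mu_0)|_C ,
\]
which is finite by Theorem~\ref{sum}. Choose a Borel subset of $C$ of full $\mu_0$-measure in $C$ and zero $M$-measure. Approximating it with respect to $M+\mu_0|_C$, we find a closed-open $C'\subseteq C$ with $M(C')<\mu_0(C')$. Define a summable functional by $h(\mu)=\mu(C')/(|W|\mu_0(C'))$.

Let $\mathcal A$ be the space of formal sums $x=\sum x(\phi)\phi$ over $Out(F)$, with real coefficients, for which $\|x\|_{\mathcal A}=\sum\Lambda(\phi)|x(\phi)|$ is finite. Since $\Lambda$ is submultiplicative, $\mathcal A$ is a unital Banach algebra under convolution. For a current $\mu$ put
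\[
\widehat\mu=\sum_\phi h(\phi^{-1}\mu)\,\phi .
\]
Then $\|\widehat\mu\|_{\mathcal A}\le K\|\mu\|$ and $\widehat{\psi\mu}=\psi\widehat\mu$.

Let $\pi=|W|^{-1}\sum_{\phi\in W}\phi$ and $x=\widehat{\mu_0}-\pi$. The coefficients of $x$ vanish on $W$, and $\|x\|_{\mathcal A}=M(C')/(|W|\mu_0(C'))<1$. So $1+x$ has an inverse $y\in\mathcal A$. From $\pi\widehat{\mu_0}=\widehat{\mu_0}$ and $\pi^2=\pi$ we get $\pi x=x$. Therefore $\widehat{\mu_0}=\pi(1+x)$ and $\widehat{\mu_0}\,y=\pi$.

Define $\kappa(\mu)$ to be the coefficient of the identity in $\widehat\mu\,y$, that is,
\[
\kappa(\mu)=\sum_\phi y(\phi)\,h(\phi\mu).
\]
As $\|h\circ\phi\|\le K$ and $\sum|y(\phi)|<\infty$, this series converges in norm, so $\kappa$ is a functional. By equivariance, $\kappa(\phi^{-1}\mu)$ is the coefficient of $\phi$ in $\widehat\mu\,y$. Thus $\|\widehat\mu\,y\|_{\mathcal A}\le K\|y\|_{\mathcal A}\|\mu\|$ shows that $\kappa$ is summable, and $\widehat{\mu_0}\,y=\pi$ gives the required values.
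\end{proof}

\section{The extension theorem}

\begin{conv}
In this section $\mu_0$ is an ergodic current with $\mu_0(C)>0$. For instance, $\mu_0$ may be $n_A$, any other ergodic current of full support, or $\eta_g$ for a cyclic word $g$ containing $u^{s+1}$. We take $W$ and $\kappa$ from Proposition~\ref{dual}.
\end{conv}

\begin{thm}\label{main}
Let $L$ be a functional on $Curr(F)$.
\begin{enumerate}
\item Let $k\ge3$. There is an invariant form $B$ with $B(\mu_0,\cdot)=L$ if and only if $L$ is $W$-invariant and $\|L\circ\phi^{-1}\|=o(\Lambda(\phi))$.
\item Let $k=2$. There is such a form if and only if $L$ is $W$-invariant and there is $c\in\mathbb R$ with $L(\eta_p)=c\,i(\mu_0,\eta_p)$ for all primitive $p$.
\item In either case, there is a symmetric such form if and only if, in addition, $L(\phi\mu_0)=L(\phi^{-1}\mu_0)$ for all $\phi\in Out(F)$.
\end{enumerate}
\end{thm}

\begin{proof}
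Suppose that $L=B(\mu_0,\cdot)$. Then $L(\phi^{-1}\nu)=B(\phi\mu_0,\nu)$ for all $\phi$ and $\nu$. So $L$ is $W$-invariant, and for $k\ge3$ it is slow by Corollary~\ref{decay}. For $k=2$ the condition in (2) follows from Proposition~\ref{vanish}. If $B$ is symmetric, then taking $\nu=\mu_0$ gives the condition in (3), as in \cite{Ka}.

For the converse, first let $L$ be slow and $W$-invariant, in any rank. Then $B_{\kappa,L}$ is an invariant form, and
\[
B_{\kappa,L}(\mu_0,\nu)=\frac1{|W|}\sum_{\phi\in W}L(\phi^{-1}\nu)=L(\nu).
\]
Suppose moreover that $f(\theta)=L(\theta\mu_0)$ satisfies $f(\theta)=f(\theta^{-1})$. Put $\varepsilon(\phi)=\|L\circ\phi^{-1}\|/\Lambda(\phi)$. Estimating the equal numbers $f(\phi^{-1}\psi)$ and $f(\psi^{-1}\phi)$ separately, we get
\[
|f(\phi^{-1}\psi)|\le\min\{\varepsilon(\phi),\varepsilon(\psi)\}\,\Lambda(\phi)\Lambda(\psi)\,\|\mu_0\| .
\]
The minimum exceeds a given positive number for only finitely many pairs, so $f$ is small. By Lemma~\ref{series},
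\[
B(\mu,\nu)=B_{\kappa,L}(\mu,\nu)+B_{\kappa,L}(\nu,\mu)-Q_{\kappa,f}(\mu,\nu)
\]
is a symmetric invariant form. Since $L$ is $W$-invariant,
\[
Q_{\kappa,f}(\mu_0,\nu)=\sum_\psi\kappa(\psi^{-1}\nu)f(\psi)=\sum_\psi\kappa(\psi^{-1}\nu)L(\psi^{-1}\mu_0)=B_{\kappa,L}(\nu,\mu_0).
\]
Hence $B(\mu_0,\cdot)=L$. This completes the proof for $k\ge3$.

Now let $k=2$ and let $L$ be as in (2). The functional $L_1=L-c\,i(\mu_0,\cdot)$ is $W$-invariant and vanishes on $P$. By Corollary~\ref{approx}, $\|L_1\circ\phi^{-1}\|=o(\Lambda(\phi^{-1}))$, so $L_1$ is slow by Lemma~\ref{size}. As $i$ is symmetric and invariant, $L_1$ satisfies the condition in (3) whenever $L$ does. Apply the constructions above to $L_1$ and add $c\,i$.
\end{proof}

The quantity that governs the values of a form along an orbit is a symmetric substitute for the stretching factor.

\begin{defn}
For $\theta\in Out(F)$ put
\[
m(\theta)=\min_{\phi\in Out(F)}\Lambda(\phi)\Lambda(\phi\theta).
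\]
Clearly $m(\theta)=m(\theta^{-1})\le\min\{\Lambda(\theta),\Lambda(\theta^{-1})\}$. By Lemma~\ref{size}, $m(\theta)\to\infty$ as $\theta\to\infty$.
\end{defn}

\begin{thm}\label{orbit}
Let $k\ge3$ and $f:Out(F)\to\mathbb R$. There is an invariant form $B$ with $B(\mu_0,\theta\mu_0)=f(\theta)$ for all $\theta$ if and only if $f$ is constant on each double coset $W\theta W$ and $f(\theta)=o(m(\theta))$. The form can be chosen symmetric if and only if also $f(\theta)=f(\theta^{-1})$ for all $\theta$.
\end{thm}

\begin{proof}
We first check that $f$ is small if and only if $f=o(m)$. If $f$ is small, apply the definition to pairs $(\phi,\phi\theta)$ realizing $m(\theta)$; these tend to infinity with $\theta$. Conversely, if $f=o(m)$, then for each $\varepsilon>0$ there is $K_\varepsilon$ with $|f|\le\varepsilon m+K_\varepsilon$. Then $|f(\phi^{-1}\psi)|\le\varepsilon\Lambda(\phi)\Lambda(\psi)+K_\varepsilon$, so $f$ is small.

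Suppose that $B$ exists. Then $f(\phi^{-1}\psi)=B(\phi\mu_0,\psi\mu_0)$, so $f$ is constant on double cosets. By Corollary~\ref{decay}, the ratio $f(\phi^{-1}\psi)/(\Lambda(\phi)\Lambda(\psi))$ tends to zero as $\phi\to\infty$, uniformly in $\psi$. Applying the corollary to the transpose of $B$ gives the same with $\phi$ and $\psi$ exchanged. Hence $f$ is small. If $B$ is symmetric, then $f(\theta)=f(\theta^{-1})$.

Conversely, take $B=Q_{\kappa,f}$. Then $B(\mu_0,\theta\mu_0)$ is the average of $f(\phi^{-1}\psi)$ over $\phi\in W$ and $\psi\in\theta W$, which is $f(\theta)$. Lemma~\ref{series} gives the statement about symmetry.
\end{proof}

\begin{thm}\label{radical}
Let $k\ge3$.
\begin{enumerate}
\item There is a symmetric invariant form $B\ge0$ such that, for every $\mu$ of full support, $B(\mu,\nu)=0$ if and only if $\nu\in P$. Thus $P$ is exactly the set of currents annihilated by all invariant forms.
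\item As $B$ ranges over all invariant forms, the functionals $B(\mu_0,\cdot)$ form a dense subspace of the space of $W$-invariant functionals that vanish on $P$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) List the non-fragments as $v_1,v_2,\dots$ and put $L=\sum_j2^{-j}|v_j|^{-1}\langle v_j,\cdot\rangle$. Lemma~\ref{pieces} gives $\|L\circ\phi\|\le1$ for all $\phi$, so $L$ is slow. Let $h(\mu)=\mu(C)$ and $B(\mu,\nu)=B_{h,L}(\mu,\nu)+B_{h,L}(\nu,\mu)$. All terms are nonnegative, and $B(\mu,\nu)\ge\mu(C)L(\nu)$. By Corollary~\ref{approx}, this is positive when $\mu$ has full support and $\nu\notin P$. Proposition~\ref{vanish} gives the rest.

(2) These functionals vanish on $P$ by Proposition~\ref{vanish}. By Corollary~\ref{approx} and Lemma~\ref{pieces}, any $L$ vanishing on $P$ is a limit of functionals $L'$ with $\sup_\phi\|L'\circ\phi\|<\infty$. If $L$ is $W$-invariant, then it is also the limit of the averages of the $L'$ over $W$. Theorem~\ref{main} applies to these averages.
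\end{proof}

\begin{rem}[Flip-invariant currents]\label{flip}
Averaging a current with its flip is an equivariant linear retraction onto the flip-invariant currents, and it preserves $\|\cdot\|$. Functionals and forms can be pulled back along it, and restricted again. Consequently Theorems~\ref{main} and~\ref{orbit} for $\mu_0=n_A$ remain true if currents are required to be flip-invariant.
\end{rem}

\section{The case of length functions}\label{sect:length}

We return to the functionals $I(\ell,\cdot)$. Rank two needs one more computation.

\begin{lem}\label{convex}
Let $k=2$, let $\mu$ have full support and let $\ell\in FLen(F)$. There is no constant $c$ such that $i(\mu,\eta_p)=c\,\ell(p)$ for all primitive $p$.
\end{lem}

\begin{proof}
Let $A=\{a,b\}$, $D=D_{b,a}$ and $\rho=i(\cdot,\eta_b)=\tau_{a,b}$. We claim that
\begin{equation}\label{second}
\rho(D\nu)+\rho(D^{-1}\nu)-2\rho(\nu)\ge2\langle b^3,\nu\rangle
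\end{equation}
for all $\nu$. By density we may take $\nu=\eta_g$, where the cyclic word $g$ involves both generators. Write $g=x_1a^{j_1}\cdots x_ta^{j_t}$ as in the proof of Lemma~\ref{twist}. That proof, with $a$ and $b$ exchanged, shows that $\rho(\eta_g)$ counts the pairs of successive letters $a^{\pm1}$ of $g$ that have equal signs, the letters $b^{\pm1}$ being ignored. So $\rho(\eta_g)$ is $\sum|j_q|$ minus the number of sign changes in the cyclic sequence of nonzero $j_q$.

The maps $D^{\pm1}$ replace $j_q$ by $j_q\pm\epsilon_q$. A maximal syllable $b^{\pm r}$ of $g$ accounts for $r-1$ zero exponents, all with the same nonzero $\epsilon_q$, and there are no other zero exponents. Thus the second difference of $\sum|j_q|$ is the sum of $2(r-1)$ over these syllables.

A nonzero exponent keeps its sign or becomes zero, and deleting a term never increases the number of sign changes. A syllable with $r\ge2$ inserts a block of positive terms for one of $D^{\pm1}$, and a block of negative terms in the same place for the other. The two insertions together add at most two sign changes. Hence the left side of \eqref{second} is at least the sum of $2(r-2)$ over the syllables with $r\ge2$, which proves the claim.

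By \eqref{second}, the sequence $i(\mu,\eta_{ba^n})=\rho(D^{-n}\mu)$ has strictly positive second differences. On the other hand, in a metric graph defining $\ell$, the cancellation between the loops $b$ and $a^n$ is eventually independent of $n$. So $\ell(ba^n)$ is an affine function of $n$ for large $n$.
\end{proof}

Kapovich's theorem is the case $\mu=n_A$, $\ell=r\ell_A$ of part (2) below.

\begin{thm}\label{nogo}
Let $\ell\in FLen(F)$ and let $\mu$ be a nonzero current. If $k=2$, assume that $\mu$ has full support.
\begin{enumerate}
\item No invariant form $B$, symmetric or not, satisfies $B(\mu,\cdot)=I(\ell,\cdot)$.
\item No symmetric $Out(F)$-invariant function $B$ on $Curr(F)\times Curr(F)$, continuous or not, satisfies $B(\mu,\cdot)=I(\ell,\cdot)$.
\item If $k\ge3$, then $I(\ell,\phi\mu)/I(\ell,\phi^{-1}\mu)$ is unbounded on $Out(F)$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $\ell$ is positive on primitive elements, part (1) follows from Proposition~\ref{vanish}, together with Lemma~\ref{convex} when $k=2$.

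For (3), suppose that $I(\ell,\phi\mu)\le K\,I(\ell,\phi^{-1}\mu)$ for all $\phi$. Take $\phi=D_{b,a}^n\psi^{-1}$, divide by $n$ and apply Lemma~\ref{twist}. For all distinct $a,b\in A$ and all $\psi$ we obtain
\begin{equation}\label{limit}
\tau_{b,a}(\psi^{-1}\mu)\,\ell(a)\le K\,\tau_{b,a}(\mu)\,\ell(\psi(a)).
\end{equation}
Some word $a'y$ of length two has positive weight in $\mu$. The statement does not involve $A$, so after inverting a basis element we may assume that $a'\in A$. Since $k\ge3$, we can choose $b\in A$ different from $a'$ and from $y^{\pm1}$, and then $a\in A$ different from $a'$ and $b$. Put $\psi=D_{a',b}^{-j}$. The right side of \eqref{limit} does not depend on $j$. By Lemma~\ref{twist}, the left side divided by $j$ tends to $\tau_{a',b}(\mu)\ell(a)>0$. This contradiction proves (3).

A function as in (2) would give $I(\ell,\phi\mu)=I(\ell,\phi^{-1}\mu)$ for all $\phi$. For $k\ge3$ this contradicts (3). For $k=2$ the same limit gives equality in \eqref{limit} with $K=1$. Since $\tau_{b,a}(\psi^{-1}\mu)=i(\mu,\eta_{\psi(a)})$, this contradicts Lemma~\ref{convex}.
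\end{proof}

\begin{rem}
For $k\ge3$, the growth condition in Theorem~\ref{main} cannot be replaced by vanishing on primitive elements. Take $\mu_0=n_A$, and suppose that every $W$-invariant functional $L$ vanishing on $P$ were slow. The uniform boundedness principle would give a constant $K$ with $|L(\phi^{-1}n_A)|\le K\|L\|\Lambda(\phi)$ for all such $L$ and all $\phi$.

Let $L_n$ be the sum of $\langle v,\cdot\rangle$ over the complete words $v$ of length $n$. It is $W$-invariant and has norm at most one. It is slow by Lemmas~\ref{pieces} and~\ref{fold}, so it vanishes on $P$ by Theorem~\ref{main} and Proposition~\ref{vanish}. If $\nu$ is ergodic of full support, then $L_n(\nu)\to\|\nu\|$ by the ergodic theorem. We would get $\lambda_A(\phi^{-1})\le K\Lambda(\phi)$ for all $\phi$, contrary to Remark~\ref{generic} and Theorem~\ref{nogo}(3). Thus for $\mu_0=n_A$ the dense subspace in Theorem~\ref{radical}(2) is proper.
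\end{rem}

\end{document}
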